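# Equitable Cake-Cutting, Optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** A division of a cake among $n$ agents is $\varepsilon$-equitable if the values the agents assign to their own pieces differ by at most $\varepsilon$. Binary search finds such a division with $O(n\log(1/\varepsilon))$ Robertson–Webb queries, and Procaccia and Wang proved that $\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ queries are needed. This gap has remained open even for two agents.

We close the gap, and find that the answer depends on randomness. For every fixed $n\ge2$, the deterministic query complexity is $\Theta(\log(1/\varepsilon))$, while the zero-error randomized query complexity is $\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))$. We also show that the costs of $n$ and $\varepsilon$ add rather than multiply. For all $n$ and $\varepsilon$, the deterministic complexity of finding a division that is both proportional and $\varepsilon$-equitable is $\Theta(n\log n+\log(1/\varepsilon))$.

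## 1 Introduction

Can two people share a cake so that they are equally happy? If one cuts and the other chooses, neither is envious, but the cutter gets exactly half by her own measure while the chooser may get far more by his. A division in which all agents value their own pieces equally is called *equitable*. Equitable divisions always exist [5], but no finite protocol can always find one [13]. The natural question is therefore how many queries it takes to come within $\varepsilon$.

**Computing equitable allocations.** Write $L=\log(1/\varepsilon)$. Cechlárová and Pillárová [4] compute an allocation that is $\varepsilon$-equitable and proportional with $O(n\log n+nL)$ queries, using binary search on the common value. Procaccia and Wang [13] prove a lower bound of $\Omega(L/\log L)$. Brânzei and Nisan [3] raise this to $\Omega(L)$ for two agents who must receive connected pieces.

For unrestricted pieces, two questions remained. Is binary search optimal? And must each extra bit of accuracy cost a query to every agent?

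**Our work: matching bounds, with and without randomness.** Binary search has the optimal dependence on $\varepsilon$ among deterministic protocols, but a randomized protocol that never errs can beat it. Also, all but $O(\log n)$ bits of accuracy can be obtained by querying just two agents. Table 1 summarizes our results.

| Allocation | Protocol | Previous bounds | This paper |
|---|---|---|---|
| $\varepsilon$-equitable, fixed $n$ | deterministic | $\Omega(L/\log L)$ [13], $O(L)$ [4] | $\Theta(L)$ |
| $\varepsilon$-equitable, fixed $n$ | randomized | $O(L)$ [4] | $\Theta(L/\log L)$ |
| $\varepsilon$-equitable and proportional, all $n$ | deterministic | $\Omega(n\log n+L/\log L)$ [6, 13], $O(n\log n+nL)$ [4] | $\Theta(n\log n+L)$ |

*Table 1. Query complexity when pieces may be finite unions of intervals.*

Our starting point is the observation that Bertram, Lai, and Hsu [2], following Kurokawa, Lai, and Procaccia [9], use to verify protocols: any execution can be replicated by piecewise uniform valuations, so a protocol knows only finitely many linear facts about the agents. For lower bounds, this turns equitability into a game about subset sums. For upper bounds, we solve the linear problem posed by a replica and then compare the solution with the true valuations. Either the replica is accurate, or its error reveals something we can use.

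**Outline.** We fix the model (Section 2) and develop the tools that come from replication (Section 3). We then treat deterministic protocols (Section 4) and randomized protocols (Section 5), and close with related work and open questions (Section 6). Proofs not given in the text are in the appendix.

## 2 Cake-Cutting Preliminaries

The cake is $[0,1]$. A *piece* is a finite union of intervals, and we ignore finite sets of points. Each agent $i\in\{1,\dots,n\}$ has a *valuation* $V_i$, which is a nonatomic probability measure on the cake. A *profile* is a tuple of valuations.

An *allocation* is a partition $(A_1,\dots,A_n)$ of the whole cake into pieces. It is *proportional* if $V_i(A_i)\ge1/n$ for all $i$. It is *$\varepsilon$-equitable* if $|V_i(A_i)-V_j(A_j)|\le\varepsilon$ for all $i,j$.

Protocols use the two Robertson–Webb queries [14]:

- $\mathsf{eval}_i(x,y)$ reports $V_i[x,y]$.
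- $\mathsf{mark}_i(x,t)$ reports the leftmost $y\ge x$ with $V_i[x,y]=t$, or fails if $t>V_i[x,1]$.

Arguments are arbitrary reals and only queries are counted. The output may contain any number of cuts at arbitrary positions. A randomized protocol must never return an incorrect allocation, and its cost is its expected number of queries on the worst profile.

Throughout, $n\ge2$, $0<\varepsilon\le1/4$, and $L=\log(1/\varepsilon)$. We write $\log$ for the base 2 logarithm. Implied constants are absolute unless we say that $n$ is fixed.

We use two published results. Even and Paz [7] find a proportional allocation into intervals with $O(n\log n)$ queries. Edmonds and Pruhs [6] show that every deterministic protocol for proportionality needs $\Omega(n\log n)$ queries, even when pieces are unions of intervals.

## 3 Piecewise Uniform Replication

### 3.1 Replicating executions

We use the replication principle of [2, 9] in the following form.

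**Lemma 1 (Replication).** *Consider a run of a protocol on a profile $V$. Let $M\supseteq\{0,1\}$ contain every point in its queries and answers. Let $V'$ be a profile with positive densities such that $V'_i[0,x]=V_i[0,x]$ for all $i$ and all $x\in M$. With the same random choices, the protocol has the same run on $V'$.*

*Proof.* By induction on the queries, each answer given under $V$ is valid under $V'$. Since the densities of $V'$ are positive, it is the only valid answer. ∎

Changing the valuation of an agent who is never queried also leaves the run unchanged. This gives a first lower bound.

**Lemma 2.** *On the uniform profile, every run of a protocol for $\varepsilon$-equitability makes at least $\min\{n,1/\varepsilon\}$ queries.*

### 3.2 From allocations to subset sums

Our other lower bounds use *two-type profiles*. In these, $\lfloor n/2\rfloor$ agents share a valuation $U$, the others share a valuation $W$, and both valuations have positive densities. Put
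$$\theta=\lfloor n/2\rfloor/n\in[1/3,1/2],\qquad \mu=(1-\theta)U+\theta W.$$

A *probe* specifies one of the three numbers $x$, $U[0,x]$, $W[0,x]$, and learns all three. Two probes simulate any query and reveal every point in the query and its answer. The probed points divide the cake into *cells*. The *error* of a union of cells $S$ is $\mu(S)-\theta$.

**Lemma 3.** *Suppose a protocol for $\varepsilon$-equitability, simulated by probes, halts on a two-type profile. Then some union of cells has error at most $n\varepsilon/4$ in absolute value.*

*Proof.* Let $A$ be the union of the pieces given to the agents of type $U$. The average values received by the two types differ by at most $\varepsilon$, so
$$\left|\frac{U(A)}{\theta n}-\frac{1-W(A)}{(1-\theta)n}\right|\le\varepsilon .$$
Multiplying by $\theta(1-\theta)n$ gives $|\mu(A)-\theta|\le n\varepsilon/4$.

In each cell $C$, choose a nondegenerate interval $J_C$ that lies inside $A$ or is disjoint from $A$. For each of $U$ and $W$, spread a fraction $1-\gamma$ of the value of $C$ uniformly on $J_C$, and the rest uniformly on $C$. By Lemma 1 the output is unchanged, so the inequality also holds for the new valuations. As $\gamma\to0$, the new value of $\mu(A)$ tends to $\mu(S)$, where $S$ is the union of the cells with $J_C\subseteq A$. ∎

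### 3.3 From weightings to pieces

A *weighting* is a step function $w:[0,1]\to[0,1]$, and we write $V_i(w)=\int w\,dV_i$. In a replica that is uniform on each step, we can realize $w$ by taking the appropriate fraction of each step. For the true valuations, we can realize it exactly for one agent and approximately for a second. The proof uses the halving method of Alon and Graur [1].

**Lemma 4 (Rounding).** *Let $w$ be a weighting with $O(1)$ steps, and let $Y=\{0<w<1\}$. Given agents $i,j$ and $\eta>0$, we can use $O(\log(2+V_j(Y)/\eta))$ queries to find a piece $P\subseteq\{w>0\}$ with*
$$V_i(P)=V_i(w),\qquad |V_j(P)-V_j(w)|\le\eta .$$

## 4 Deterministic Protocols

### 4.1 Regions and the banker

Put $m=n-1$ and $\kappa=1/(6n^2)$. Agents $1,\dots,m$ will receive exactly equal values. Agent $n$, the *banker*, receives everything else.

We first give each of the other agents a private region. This step is the binary search of [4], run to low accuracy.

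**Lemma 5.** *With $O(n\log n)$ queries we can find a number $\beta\ge1/m$ and a partition of the cake into intervals $R_1,\dots,R_m$ such that each $\beta_i:=V_i(R_i)$ lies in $[\beta,\beta+\kappa]$.*

Define
$$r_i=\frac{V_n(R_i)}{\beta_i},\qquad \alpha_0=\frac1{1+\sum_i r_i}.$$
If all valuations were uniform on each region, $\alpha_0$ would be the common value of an equitable allocation. Since $1/(\beta+\kappa)\le\sum_i r_i\le m$ and $1/m\le\beta\le1$, we have
$$\frac1n\le\alpha_0\le\frac{\beta}{1+\beta}+\kappa\le\beta-2\kappa .$$
Hence every $\alpha$ in $\Lambda:=[1/n,\alpha_0+\kappa]$ satisfies
$$\beta_i-\alpha\ge\kappa\qquad\text{and}\qquad\kappa\le\alpha/\beta_i\le1-\kappa. \tag{1}$$

**Definition 1.** A *trial* of *level* $\alpha\ge1/n$ consists of pieces $P_i\subseteq R_i$ with $V_i(P_i)=\alpha$ for all $i\le m$. Its *surplus* is $1-\sum_iV_n(P_i)-\alpha$. The *excess* of a piece $P\subseteq R_i$ is $\delta_i(P)=V_n(P)-r_iV_i(P)$.

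The surplus is the amount by which the banker's value exceeds the level. So a trial with surplus in $[0,\varepsilon]$ gives a proportional, $\varepsilon$-equitable allocation.

The excess measures the inaccuracy of the replica. It extends linearly to weightings, and $\delta_i(R_i)=0$. The surplus of a trial can be written as
$$1-\alpha/\alpha_0-\sum_i\delta_i(P_i). \tag{2}$$

**Lemma 6.** *After $O(n\log n)$ further queries, we have a trial $(P_i(\alpha))_{i\le m}$ of each level $\alpha\in\Lambda$, with the following properties.*

1. *Each $P_i(\alpha)$ consists of at most three intervals, can be found with $O(1)$ queries, and grows with $\alpha$.*
2. *The surplus $s(\alpha)$ of this trial satisfies $s(1/n)\ge0$, and $s(\alpha)+\alpha$ is nonincreasing.*

### 4.2 Absorbing the error

A nonzero excess shows that an agent and the banker disagree. We can use this disagreement to adjust the banker's value while keeping the agent's value fixed.

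**Lemma 7 (Absorption).** *Let $p\le m$ and $\alpha,\alpha'\in\Lambda$. Put $Q=P_p(\alpha')$, and suppose $\Delta:=|\delta_p(Q)|>0$. Let $z$ be a real number such that*

- *(a) $|z|\le\kappa\Delta$, or*
- *(b) $z$ lies between $0$ and $\delta_p(P_p(\alpha))$.*

*Then $O(L)$ queries find a piece $P\subseteq R_p$ with $V_p(P)=\alpha$ and $|\delta_p(P)-z|\le\varepsilon/2$.*

*Proof.* In case (a), put $t=z/\delta_p(Q)$ and use the weighting $\alpha/\beta_p+t(\mathbf 1_Q-\alpha'/\beta_p)$ on $R_p$. Since $|t|\le\kappa$, it takes values in $[0,1]$ by (1).

In case (b), write $z=t\,\delta_p(P_p(\alpha))$ with $t\in[0,1]$, and use the weighting $(1-t)\alpha/\beta_p+t\mathbf 1_{P_p(\alpha)}$ on $R_p$.

In both cases the weighting has $V_p$-value $\alpha$ and excess $z$. Apply Lemma 4 with $\eta=\varepsilon/2$. ∎

*Example 1.* Let $n=2$, let $V_1$ be uniform, and let $V_2[0,1/2]=0.4$. Then $r_1=1$, and $Q=[0,1/2]$ has excess $-0.1$. Put weight $(1+t)/2$ on $Q$ and weight $(1-t)/2$ elsewhere. This weighting is worth $1/2$ to agent 1 for every $t\in[-1,1]$, and it leaves $1/2+0.1t$ to the banker.

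By (2), the surplus at level $\alpha_0$ is at most $n$ times the largest absolute excess. So the error of the replica is within a polynomial factor of what a single agent can absorb. The remaining agents only need to remove this polynomial factor, which costs $O(\log n)$ queries each.

**Proposition 1.** *A deterministic protocol finds a trial with level in $\Lambda$ and surplus in $[0,\varepsilon]$ using $O(n\log n+L)$ queries.*

*Proof.* We may assume $\varepsilon\le\kappa^2/n$, since this increases $L$ by only $O(\log n)$.

We will select an agent $p$, a level $\alpha\in\Lambda$, and pieces $P_i\subseteq R_i$ of value $\alpha$ for all $i\ne p$. Given these, put
$$z=1-\alpha/\alpha_0-\sum_{i\ne p}\delta_i(P_i)-\varepsilon/2. \tag{3}$$
If $z$ satisfies (a) or (b), then Lemma 7 supplies the piece of agent $p$, and by (2) the surplus lies in $[0,\varepsilon]$. It remains to make this selection with $O(n\log n)$ queries. First compute
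$$e=s(\alpha_0)=-\sum_i\delta_i(P_i(\alpha_0)).$$

*Case 1: $|e|>\kappa$.* Choose $p$ such that $\Delta=|\delta_p(P_p(\alpha_0))|\ge\kappa/n$, and set $\alpha=\alpha'=\alpha_0$. For each $i\ne p$, round the constant weighting $\alpha_0/\beta_i$ on $R_i$, exactly for $V_i$ and to within $\kappa^2/(2n^2)$ for $V_n$. This costs $O(\log n)$ queries per agent. These weightings have zero excess, so
$$|z|\le\frac{\kappa^2}{2n}+\frac\varepsilon2\le\kappa\Delta .$$
Thus (a) holds.

*Case 2: $|e|\le\kappa$.* Let $\alpha^-\le\alpha^+$ be the two levels $\alpha_0$ and $\max\{1/n,\alpha_0+e\}$, in increasing order. Both lie in $\Lambda$, and they differ by at most $|e|$. Lemma 6 gives $s(\alpha^-)\ge0\ge s(\alpha^+)$. If $s(\alpha^-)\le\varepsilon$, we return that trial. So assume $s(\alpha^-)>\varepsilon$, which implies $e\neq0$.

Let $\Delta$ be the largest of the numbers $|\delta_i(P_i(\alpha^\pm))|$, and let it be attained by agent $p$ at level $\alpha'$. Then $0<|e|\le n\Delta$. Let $z^\pm$ be the value of (3) for the pieces $P_i(\alpha^\pm)$. By (2),
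$$z^\pm=s(\alpha^\pm)+\delta_p(P_p(\alpha^\pm))-\varepsilon/2 .$$
Hence $z^-\ge\delta_p(P_p(\alpha^-))$ and $z^+\le\delta_p(P_p(\alpha^+))$. If $z^-\le0$, then (b) holds at level $\alpha^-$. If $z^+\ge0$, then (b) holds at level $\alpha^+$.

Otherwise, choose $t\in(0,1)$ with $(1-t)z^-+tz^+=0$, and put $\alpha=(1-t)\alpha^-+t\alpha^+$. For each $i\ne p$, round the weighting
$$(1-t)\mathbf 1_{P_i(\alpha^-)}+t\mathbf 1_{P_i(\alpha^+)},$$
exactly for $V_i$ and to within $\kappa\Delta/n$ for $V_n$. Expression (3) vanishes for the weightings themselves, so after rounding $|z|\le\kappa\Delta$, and (a) holds.

The fractional part of the weighting for agent $i$ is $Y_i=P_i(\alpha^+)\setminus P_i(\alpha^-)$. Since $r_i\le n$,
$$V_n(Y_i)\le r_i(\alpha^+-\alpha^-)+2\Delta\le(n^2+2)\Delta .$$
By Lemma 4, each rounding costs $O(\log n)$ queries, however small $\Delta$ is. ∎

### 4.3 An adversary

By Lemma 3, an adversary must keep all subset sums of cells away from $\theta$. A natural potential is the sum of $|e|^{-1/2}$ over the errors $e$ of all unions of cells. The following example shows why this is not enough.

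*Example 2.* Suppose $U$ values a cell far more than $W$ does. By marking with $U$, the protocol can hit a target in that cell almost exactly, since the adversary controls only the small contribution of $W$. A single query then gains many bits of accuracy.

Our adversary makes such cells expensive to create. It records the range of scales lying between the two values of each cell, and ensures that each probe adds only a constant number of binary scales to this record. The potential then ignores the recorded scales.

**Proposition 2.** *An adversary can answer any $k$ probes, consistently with a two-type profile, so that every union of cells has error at least $1/(24\cdot1352^k)$ in absolute value.*

We can now state our first main theorem.

**Theorem 1.** *The deterministic query complexity of finding a proportional, $\varepsilon$-equitable allocation is $\Theta(n\log n+L)$. Even without proportionality, $\Omega(\min\{n,1/\varepsilon\}+L)$ queries are necessary.*

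*Proof.* Proposition 1 gives the upper bound.

Suppose a protocol always finds an $\varepsilon$-equitable allocation within $q$ queries. Lemma 2 gives $q\ge\min\{n,1/\varepsilon\}\ge2$. If $\varepsilon\ge n^{-2}$, this already gives $q\ge\varepsilon^{-1/2}=\Omega(L)$. If $\varepsilon<n^{-2}$, then Lemma 3 and Proposition 2 give
$$1352^{2q}\ge\frac1{6n\varepsilon}\ge\frac1{6\sqrt\varepsilon},$$
and again $q=\Omega(L)$. When proportionality is required, [6] also gives $q=\Omega(n\log n)$. ∎

## 5 Randomized Protocols

The adversary above makes the replica inaccurate wherever the protocol looks. A profile chosen in advance cannot do this. At most locations and most scales, one valuation is nearly a constant multiple of another.

### 5.1 Most blocks are straight

Fix an integer $K\ge2$ and put $h_j=\kappa K^{-j}$. Let $G$ be an interval with $V_i(G)=\kappa$. Marks at the multiples of $h_j$ divide $G$ into $K^j$ *blocks* of *depth* $j$, each of $V_i$-value $h_j$. (The last block ends at the right endpoint of $G$.) Each block is a union of $K$ blocks of the next depth, so we can name blocks by strings of digits in $\mathbb Z_K$. Any given block can be located with two queries.

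**Definition 2.** The *slope* of a block $N$ of depth $j$ is $f(N)=V_n(N)/h_j$. The block is *straight* if every prefix $Q$ of $N$ satisfies $|V_n(Q)-f(N)V_i(Q)|\le h_{j+2}$.

**Lemma 8.** *Let $p_j$ be the fraction of depth-$j$ blocks that have slope at most $K$ and are not straight. Then $\sum_{j\ge1}p_j\le128K^7$.*

### 5.2 Beating binary search

We start from a rough trial and shrink its surplus by a factor of $K$ in each stage. Each stage uses a fresh random block for each agent. On a straight block, a single mark is accurate enough.

**Proposition 3.** *A randomized protocol finds a proportional, $\varepsilon$-equitable allocation with $O(n\log n+nL/\log L)$ expected queries.*

*Proof.* Put $K=\lfloor L^{1/8}\rfloor$. If $K<\kappa^{-2}$, then $\log L=O(\log n)$, and Proposition 1 already gives the claimed bound. So assume $K\ge\kappa^{-2}$, and put $T=\lceil L/\log K\rceil=O(L/\log L)$.

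*Setup.* Use Proposition 1 to find a trial $(P_i)$ with surplus in $[0,h_1]$. This takes $O(n\log n+\log K)$ queries, and the same bound holds for the number of intervals produced. By (1), $V_i(R_i\setminus P_i)\ge\kappa$.

Have agents $i$ and $n$ evaluate each interval of $R_i\setminus P_i$. We can then concatenate these intervals and treat them as a single interval, simulating each query by either agent with $O(1)$ real queries. Let $G_i$ be the prefix of this interval with $V_i(G_i)=\kappa$.

Draw independent uniform digits $d_1,\dots,d_T\in\mathbb Z_K$. Let $N_i^j$ be the block of $G_i$ named $(d_1,\dots,d_{j-1},d_j+1)$. Each $N_i^j$ is uniformly distributed among the blocks of depth $j$. The blocks $N_i^1,\dots,N_i^T$ are pairwise disjoint, since all those after $N_i^j$ lie in the block $(d_1,\dots,d_j)$.

*Stage $j$, for $j=1,\dots,T$.* At the start of the stage, the surplus $e$ lies in $[0,h_j]$. If $e\le h_{j+1}$, do nothing. Otherwise, query the slopes $f_i=f(N_i^j)$ and put
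$$x=\frac{e-h_{j+1}/2}{1+\sum_if_i}\in(0,h_j].$$
For each $i\le m$, find a piece $Q_i\subseteq N_i^j$ with
$$V_i(Q_i)=x,\qquad|V_n(Q_i)-f_ix|\le h_{j+2}.$$
To do so, first try the prefix of $N_i^j$ with $V_i$-value $x$. If it fails the second condition, apply Lemma 4 to the constant weighting $x/h_j$ on $N_i^j$. Then move $Q_i$ from the banker to agent $i$.

The level rises by $x$. The new surplus is $e-x-\sum_iV_n(Q_i)$, which is within $nh_{j+2}\le h_{j+1}/2$ of $h_{j+1}/2$. It therefore lies in $[0,h_{j+1}]$. After stage $T$ the surplus lies in $[0,\varepsilon]$, whatever digits were drawn.

*Cost.* Fix an agent $i$. A stage costs $O(1)$ queries for this agent when $N_i^j$ is straight, and $O(\log(2+K^2f_i))$ queries otherwise.

By Lemma 8, the non-straight blocks of slope at most $K$ cost $O(K^7\log K)$ expected queries over all stages.

If $f_i>K$, the cost of the stage is $O(\log f_i)=O(f_i\log K/K)$. Since $\mathbb E f_i=V_n(G_i)/\kappa\le\sqrt K$, such blocks cost $O(1)$ expected queries per stage.

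The expected cost per agent is therefore $O(T+K^7\log K)=O(L/\log L)$. ∎

### 5.3 A hard distribution

To show that this speedup is optimal, we let $U$ be uniform and obtain $W$ by adding small independent bumps at every location and scale. There are $O(L)$ scales, so bumps with slopes of order $1/L$ keep the density close to 1.

For each new probe we find a bump that affects its answer and vanishes at all earlier points. By replication, the height of this bump is still uniformly distributed. This limits the progress of each probe to a factor polynomial in $L$.

**Proposition 4.** *Let $0<\eta\le1/8$ and $H=\lfloor\log(16/\eta)\rfloor$. There is a distribution on two-type profiles with the following property. After any $k$ adaptive probes, the probability that some union of cells has error at most $\eta$ in absolute value is at most $5\sqrt\eta\,(300\sqrt H)^k$.*

This gives our second main theorem.

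**Theorem 2.** *A proportional, $\varepsilon$-equitable allocation can be found with $O(n\log n+nL/\log L)$ expected queries. Every randomized protocol for $\varepsilon$-equitability needs $\Omega(\min\{n,1/\varepsilon\}+L/\log L)$ expected queries.*

*Proof.* The upper bound is Proposition 3.

Suppose a protocol has expected cost at most $q$. As in Theorem 1, Lemma 2 gives the first term of the lower bound and handles the case $\varepsilon\ge n^{-2}$.

Otherwise, put $\eta=n\varepsilon/4$. Then $\varepsilon/2\le\eta\le\sqrt\varepsilon/4$, so $H\le L+5$. With probability at least $1/2$, the protocol halts within $2q$ queries, and hence within $4q$ probes. Lemma 3 and Proposition 4 give
$$\tfrac12\le\tfrac52\,\varepsilon^{1/4}\bigl(300\sqrt{L+5}\bigr)^{4q}.$$
Together with $q\ge2$, this yields $q=\Omega(L/\log L)$. ∎

**Corollary 1.** *For every fixed $n\ge2$, finding an $\varepsilon$-equitable allocation has deterministic query complexity $\Theta(L)$ and randomized query complexity $\Theta(L/\log L)$. The same bounds hold if the allocation must also be proportional.*

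## 6 Related & Future Work

**Equitable cake-cutting.** The closest earlier results are the protocol of Cechlárová and Pillárová [4] and the lower bound of Procaccia and Wang [13]. The protocol of [4] gives connected pieces, while ours do not. The lower bound of [13] also uses an adversary that keeps the available allocations away from equitability. Proposition 2 removes its $\log L$ loss, and Proposition 3 shows that any argument removing this loss must use determinism.

Brânzei and Nisan [3] obtain $\Omega(L)$ for two agents with connected pieces. For three or more agents, their table lists $\Omega(L/\log L)$ as the best lower bound for both connected $\varepsilon$-equitable allocations and $\varepsilon$-perfect allocations. The latter satisfy $|V_i(A_j)-1/n|\le\varepsilon$ for all $i,j$, and so are $2\varepsilon$-equitable. Theorem 1 raises both bounds to $\Omega(L)$, with no restriction on the number of cuts.

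**Techniques.** Replication by piecewise uniform valuations is due to Kurokawa, Lai, and Procaccia [9]. Bertram, Lai, and Hsu [2] developed it to reduce the verification of protocols to linear arithmetic. Lemma 4 adapts the offline algorithm of Alon and Graur [1] to two measures. Lemma 8 is an elementary relative of Jones's theorem [8], by which a rectifiable curve is nearly flat at most locations and scales. The use of linear prediction to beat bisection recalls interpolation search [12], although we make no distributional assumption on the input.

**Other fairness notions.** The deterministic complexity of proportionality is $\Theta(n\log n)$ [6, 7]. For envy-freeness, polynomial bounds were recently obtained by Mackenzie and Suzuki [10] in expectation and by Aziz [11] deterministically. These protocols do not aim to equalize the values of different agents.

**Conclusions and future work.** We have determined the deterministic and randomized complexity of equitability for every fixed number of agents, and the deterministic complexity of proportional equitability for all $n$ and $\varepsilon$. Three questions remain.

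First, without proportionality and with $\varepsilon\le1/n$, our deterministic bounds are $\Omega(n+L)$ and $O(n\log n+L)$. These do not match when $L=o(n\log n)$. Second, our randomized bounds do not match when $n$ grows. Third, our randomized lower bound concerns protocols that never err. It would be interesting to extend it to bounded-error protocols whose output may contain arbitrarily many unqueried cuts.

## Appendix

### A.1 Unqueried agents and rounding

*Proof of Lemma 2.* Suppose agent $i$ is never queried. If both $A_i$ and its complement have positive length, we can change $V_i(A_i)$ to $0$ or to $1$ without changing the run. These values cannot both be within $\varepsilon$ of another agent's value. Nor can $A_i$ be the whole cake. So every unqueried agent receives nothing.

If there is an unqueried agent, equitability forces every piece to have length at most $\varepsilon$. Then at least $1/\varepsilon$ agents receive something, and all of them were queried. Otherwise all $n$ agents were queried. ∎

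*Proof of Lemma 4.* We maintain a list of weighted intervals, each evaluated by both agents, and preserve both weighted sums. Call an interval *fractional* if its weight lies in $(0,1)$.

If three intervals are fractional, their value vectors in $\mathbb R^2$ are linearly dependent. Move their weights along a dependency until one weight reaches $0$ or $1$. Repeating this leaves at most two fractional intervals and uses no queries.

In each round, agent $j$ bisects the fractional intervals, both halves inherit the weight, and we again reduce to at most two fractional intervals. A round costs $O(1)$ queries. After $t$ rounds, each fractional interval has $V_j$-value at most $2^{-t}V_j(Y)$. Stop when this is at most $\eta/2$.

Let $P$ contain all intervals of weight 1. From each fractional interval $I$, of weight $u$, also take a prefix with $V_i$-value $uV_i(I)$. This preserves the $V_i$-sum exactly, and each of the two prefixes changes the $V_j$-sum by at most $\eta/2$. ∎

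### A.2 Regions and nested trials

*Proof of Lemma 5.* Run the Even–Paz protocol on agents $1,\dots,m$, and number these agents from left to right. The *sweep* at $\alpha$ sets $x_0=0$ and $x_i=\mathsf{mark}_i(x_{i-1},\alpha)$.

The sweep at $1/m$ succeeds, since by induction $x_i$ is at most the right endpoint of the $i$th Even–Paz interval. The sweep at $2$ fails. Bisection, with $O(\log n)$ sweeps, gives $1/m\le\beta<\beta'\le\beta+\kappa$ such that the sweep at $\beta$ succeeds and the sweep at $\beta'$ fails.

Let $y_i$ be the points of the sweep at $\beta$. Put $z_m=1$, and for $i=m,\dots,1$ put
$$z_{i-1}=\mathsf{mark}_i\bigl(y_{i-1},\,V_i[y_{i-1},z_i]-\beta\bigr).$$
By downward induction $z_i\ge y_i$, so these marks are well defined and $V_i[z_{i-1},z_i]=\beta$.

Let $x_i$ be the points of the sweep at $\beta'$, with $x_i=1$ from the first failure onward. Let $k\ge1$ be the least index with $x_k\ge z_k$. It exists because $x_m=z_m=1$, and it satisfies $x_{k-1}\le z_{k-1}$.

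Give each agent $i<k$ the interval $[x_{i-1},x_i]$, of value $\beta'$. Give each agent $i>k$ the interval $[z_{i-1},z_i]$, of value $\beta$. Give agent $k$ the interval $[x_{k-1},z_k]$. It contains $[z_{k-1},z_k]$ and is contained in $[x_{k-1},x_k]$, so its value lies in $[\beta,\beta']$. ∎

*Proof of Lemma 6.* Consider a division of $R_i$ into $n$ consecutive intervals of $V_i$-value $\beta_i/n$, whose endpoints we query only when needed. Repeatedly split the current list of intervals near its middle, and keep the part with the larger average $V_n$-value. With $O(\log n)$ queries this finds one interval $J_i$ with $V_n(J_i)\ge V_n(R_i)/n$.

Since $\beta_i\ge1/(n-1)$, we have $\beta_i/n\le\beta_i-1/n$. So we can extend $J_i$ to an interval $D_i\subseteq R_i$ with $V_i(D_i)=\beta_i-1/n$. Let $P_i(\alpha)$ consist of $R_i\setminus D_i$ together with the shortest prefix of $D_i$ of $V_i$-value $\alpha-1/n$. This gives property 1.

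The banker's value is $s(\alpha)+\alpha$, and it is nonincreasing because the pieces grow. At level $1/n$ the banker holds $\bigcup_iD_i$, which is worth at least $\sum_iV_n(R_i)/n=1/n$. ∎

### A.3 The adversary

Both lower bounds use the following two facts.

**(F1)** Suppose a probe splits a cell into $C'$ and $C''$. The unions of cells are now the old unions $S$, together with one new union $S\triangle C'$ for each old $S$. If $S$ has error $e$, then $S\triangle C'$ has error $e\pm\mu(C')$, where the sign depends only on $S$.

**(F2)** If a real random variable $X$ has density at most $D$, then $\mathbb E|X|^{-1/2}\le\sqrt{8D}$. Indeed, the expectation is largest when $X$ is uniform on $[-1/(2D),1/(2D)]$.

*Proof of Proposition 2.* For each cell $C$ the adversary maintains two positive numbers, $a_C=(1-\theta)U(C)$ and $b_C=\theta W(C)$. Their sum is $\mu(C)$. At any time, the valuations that are uniform on each cell with these values reproduce all previous answers.

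Let $Z$ be the union of the intervals $[\min(a_C,b_C),\max(a_C,b_C)]$ over all cells that have existed so far. Write $\lambda(X)=\int_Xdt/t$ for logarithmic length. For $x>0$, define
$$g(x)=x^{-1/2}\exp\Bigl(-\tfrac12\lambda\bigl(Z\cap[x,\infty)\bigr)\Bigr),$$
and put $g(0)=\infty$. For $0<y\le x$ we have
$$g(y)/g(x)=\exp\bigl(\tfrac12\lambda([y,x]\setminus Z)\bigr).$$
Hence $g$ is nonincreasing, it is constant on every interval contained in $Z$, and $g(y)\le\sqrt{x/y}\,g(x)$. Enlarging $Z$ does not increase $g$.

The potential is
$$\Phi=\sum_Sg(|\mu(S)-\theta|),$$
summed over all unions of cells. Initially $\Phi\le2\sqrt3$ and $\lambda(Z)\le\ln2$. We show that each probe can be answered so that $\lambda(Z)$ grows by at most $\ln8$ and $\Phi$ grows by a factor of at most 13.

*The answer.* A probe at a known point changes nothing. Otherwise the probe splits a cell with values $(a,b)$. If it prescribes a position, we choose to split $a$ in half. If it prescribes a value, we place the new point at the midpoint of the cell. The argument is symmetric in the two measures, so assume the split of $a$ is now determined.

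Let $C'$ be a part that receives $a'\le a/2$, and let $C''$ be the other part. Put $c=\min(a',b)$. We give $C'$ a second value $b'\in[c/4,c/2]$, to be chosen below. Note that
$$[c,a']\subseteq Z\quad\text{or}\quad c=a', \tag{4}$$
because $c<a'$ implies $[c,a']=[b,a']\subseteq[b,a]$.

*Growth of $Z$.* The cell $C''$ keeps at least half of both $a$ and $b$, so its interval adds at most $\ln2$ to $\lambda(Z)$. The interval of $C'$ is $[b',a']$. By (4), it adds at most $\lambda([b',c])\le\ln4$.

*Growth of $\Phi$.* Draw $b'$ uniformly from $[c/4,c/2]$, and use the function $g$ from before the probe. Fix an old error $e$, and let $e'=e\pm(a'+b')$ be its partner in (F1).

If $|e|\ge3a'$, then $a'+b'\le|e|/2$, so $g(|e'|)\le\sqrt2\,g(|e|)$.

If $|e|<3a'$, then (4) gives
$$g(c)=g(a')\le\sqrt3\,g(3a')\le\sqrt3\,g(|e|).$$
Also $g(|e'|)\le g(c)\bigl(1+\sqrt{c/|e'|}\bigr)$, and $e'$ has density at most $4/c$. By (F2),
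$$\mathbb E\,g(|e'|)\le(1+\sqrt{32})\,g(c)\le12\,g(|e|).$$

Summing over old unions, the expected new potential is at most $13\Phi$. The adversary picks a value of $b'$ that achieves this bound. Updating $Z$ can only lower the potential.

*Conclusion.* After $k$ probes, $\lambda(Z)\le\ln(2\cdot8^k)$ and $\Phi\le2\sqrt3\cdot13^k$. Every error $e$ therefore satisfies
$$(2\cdot8^k|e|)^{-1/2}\le g(|e|)\le2\sqrt3\cdot13^k .$$
This rearranges to $|e|\ge1/(24\cdot1352^k)$. ∎

### A.4 Straight blocks

*Proof of Lemma 8.* Let $N$ be a block of depth $j$ with slope $f$. Let $Y$ be the slope of a uniformly random block of depth $j+4$ inside $N$. Then $\mathbb EY=f$. For every $y\ge0$,
$$\frac1{1+y}=\frac1{1+f}-\frac{y-f}{(1+f)^2}+\frac{(y-f)^2}{(1+f)^2(1+y)} .$$
Taking expectations and applying the Cauchy–Schwarz inequality gives
$$\mathbb E\frac1{1+Y}-\frac1{1+f}\ge\frac{(\mathbb E|Y-f|)^2}{(1+f)^3}\ge0. \tag{5}$$

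Now suppose that $f\le K$ and $N$ is not straight. Take a prefix $Q$ for which $V_n(Q)-fV_i(Q)$ exceeds $h_{j+2}$ in absolute value. If this quantity is positive, extend $Q$ to the next boundary of a depth-$(j+4)$ block. If it is negative, shorten $Q$ to the previous boundary.

In both cases the change in $V_n(Q)$ can only push the quantity further from zero, while $fV_i(Q)$ changes by at most $Kh_{j+4}\le h_{j+2}/2$. So some union $Q'$ of depth-$(j+4)$ blocks in $N$ satisfies
$$|V_n(Q')-fV_i(Q')|\ge h_{j+2}/2 .$$
The left side is at most $h_j\,\mathbb E|Y-f|$. Hence $\mathbb E|Y-f|\ge1/(2K^2)$. Since $1+f\le2K$, the difference in (5) is at least $1/(32K^7)$.

Let $\Psi_j\in(0,1]$ be the average of $1/(1+f(N))$ over all blocks $N$ of depth $j$. We have shown that $\Psi_{j+4}-\Psi_j\ge p_j/(32K^7)$. Summed over any initial range of $j$, the left side telescopes to at most 4. ∎

### A.5 The hard distribution

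*Proof of Proposition 4.* For each scale $u\in\{2^{-2},\dots,2^{-H}\}$ and each integer $0\le t\le1/u-4$, define a bump $\psi_{u,t}$ supported on $[tu,(t+4)u]$. It rises with slope 1 on the first quarter of this interval, equals $u$ on the middle half, and falls with slope $-1$ on the last quarter.

Put $\sigma=1/(200H)$, and let the coefficients $\xi_{u,t}$ be independent and uniform on $[-1,1]$. Let $U$ be uniform, and define $W$ by
$$W[0,x]=F(x):=x+\sigma\sum_{u,t}\xi_{u,t}\,\psi_{u,t}(x).$$
At almost every point, at most two bumps of each scale have nonzero slope. So $F$ is piecewise linear with slopes in $[0.99,1.01]$, for all choices of the coefficients. Also $F(0)=0$ and $F(1)=1$.

Put $\rho=2^{4-H}$, so that $\eta\le\rho<2\eta$. Define
$$g(x)=\max(x,\rho)^{-1/2},\qquad\Phi=\sum_Sg(|\mu(S)-\theta|).$$
Initially $\Phi\le2\sqrt3$. Fix the random choices of the prober. We show that each probe multiplies $\mathbb E\Phi$ by at most $300\sqrt H$. A probe at a known point changes nothing, so consider one that falls inside a cell $C$.

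*Predicting the new point.* Since $U$ is uniform, the probe prescribes either the position $x$ or the value $y=F(x)$. In the first case, put $\hat x=x$. In the second, let $\hat x$ be the point where the linear interpolation of $F$ on $C$ takes the value $y$.

Let $d$ be the distance from $\hat x$ to the nearer endpoint of $C$, and let $C'$ be the new cell at that endpoint. The numbers $\hat x$ and $d$ are determined by the earlier answers. The slope bounds give
$$|x-\hat x|\le0.03d,\qquad\mu(C')\le2d .$$

*Finding a hidden bump.* Suppose $d>\rho/4$. Select the scale $u$ with $d/8<u\le d/4$. It is one of our scales, because $2^{2-H}<d\le1/2$. Select the least $t$ with $\hat x\in[(t+\tfrac32)u,(t+\tfrac52)u]$.

The support of $\psi_{u,t}$ lies within distance $5u/2<d$ of $\hat x$, and hence inside $C$. Its flat top contains all points within distance $u/2>d/16$ of $\hat x$, and hence contains $x$.

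Fix all coefficients other than $\xi=\xi_{u,t}$, and suppose $(u,t)$ is selected at this probe for one value of $\xi$. The bump vanishes at every previously probed point. As in Lemma 1, the earlier answers are then the same for every value of $\xi$, and $(u,t)$ is selected for every value. So conditional on the other coefficients and on this selection, the old cells and errors are fixed and $\xi$ is uniform on $[-1,1]$.

On the flat top, $F=F_0+\sigma u\xi$, where $F_0$ does not depend on $\xi$ and has slopes in $[0.99,1.01]$. There are two cases.

- If the probe prescribes $x$, then $\mu(C')$ is linear in $\xi$, with slope $\theta\sigma u$ in absolute value.
- If the probe prescribes $y$, then $W(C')$ is fixed and $x=F_0^{-1}(y-\sigma u\xi)$. So $\mu(C')$ is monotone and piecewise linear in $\xi$, with slopes at least $(1-\theta)\sigma u/1.01$ in absolute value.

In both cases the slopes are at least $\sigma u/3$ in absolute value. Therefore $\mu(C')$ has conditional density at most $3/(2\sigma u)\le12/(\sigma d)$.

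*Growth of $\Phi$.* Fix an old error $e$, and let $e'=e\pm\mu(C')$ be its partner in (F1).

If $\max(|e|,\rho)\ge4d$, then $\max(|e'|,\rho)\ge\max(|e|,\rho)/2$, so $g(|e'|)\le\sqrt2\,g(|e|)$.

Otherwise $d>\rho/4$, so a hidden bump has been selected, and $g(|e|)\ge(4d)^{-1/2}$. Under the conditioning above, (F2) gives
$$\mathbb E\,g(|e'|)\le\sqrt{96/(\sigma d)}\le\sqrt{384/\sigma}\;g(|e|)\le278\sqrt H\,g(|e|).$$

Sum over the old unions and remove the conditioning. The probe multiplies $\mathbb E\Phi$ by at most $1+278\sqrt H\le300\sqrt H$.

*Conclusion.* If some error is at most $\eta$ in absolute value, then $\Phi\ge\rho^{-1/2}$. By Markov's inequality, after $k$ probes this event has probability at most
$$2\sqrt3\,\sqrt\rho\,(300\sqrt H)^k\le5\sqrt\eta\,(300\sqrt H)^k .$$
This is the claimed bound. ∎
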